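\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tc}{\mathfrak S_1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\only}[1]{\big\{#1\big\}_{3+1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\theoremstyle{definition}\newtheorem{definition}{Definition}

\title[Fourth cluster coefficients of the unitary Fermi gas]{The Endo--Castin formula for the fourth cluster coefficients of the unitary Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

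\begin{document}

\begin{abstract}
We consider two species of fermions in dimension three, with masses one and $m$, interacting through a zero-range force with infinite scattering length. In 2016 Endo and Castin conjectured that the fourth order coefficients of the cluster (virial) expansion are $B_{3,1}=I_{3,1}$ and $B_{2,2}=I_{2,2}+1/32$. Here $I_{3,1}$ and $I_{2,2}$ are integrals of the determinant of the zero-energy four-body equation, taken at imaginary scaling exponents. We prove both identities for equal masses and, more generally, under a coercivity condition which is known to hold on an interval of masses. The proof also shows that the coefficients exist and that the partial wave series converge absolutely.
\end{abstract}
\maketitle

\section{Introduction}

A unitary Fermi gas consists of two fermionic species in dimension three, coupled by a force of zero range and infinite scattering length. It is realized with cold atoms at a Feshbach resonance. At high temperature its pressure is described by the cluster expansion in the two fugacities,
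\begin{equation}\label{press}
\beta\,\mathrm p\,(2\pi\beta)^{3/2}=\sum_{N,N'}b_{N,N'}\,z^Nz'^{N'} .
\end{equation}
Since the force has no length scale, the coefficients are pure numbers, depending only on the mass ratio. The coefficient $b_{N,N'}$ is determined by the problems with at most $N$ particles of one species and $N'$ of the other.

The second order goes back to Beth and Uhlenbeck \cite{BU}. The third order was computed numerically in \cite{LHD,KS,Le}. It was then expressed as an integral of the logarithm of Efimov's transcendental function, by Castin and Werner for bosons \cite{CW} and by Gao, Endo and Castin for fermions \cite{GEC}.

The fourth order has been more difficult. For equal masses, the measurements in \cite{Na,Ku} gave about $0.096$ for the interaction part $\Delta b_4=b_{3,1}+b_{2,2}/2$. In 2016 Endo and Castin \cite{EC16} conjectured an exact formula. They replaced Efimov's function by the determinant of the four-body operator of \cite{CMP,EC15}, and added a constant accounting for the Bose statistics of two resonant pairs. Their formula gives $\Delta b_4\simeq0.062$. This value agrees with the numerical results of \cite{YB,HD}, and the formula was checked analytically for an infinitely heavy impurity in \cite{EC22}. To our knowledge it has not been derived, even at a formal level; see also the survey of open questions \cite{Ca}. One obstacle is that the four-body operator has continuous spectrum, which in the $2+2$ case reaches zero.

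On the mathematical side, the quadratic form of the model was introduced in \cite{DFT,FT}. Lower bounds for $N+1$ particles were proved in \cite{CDFMT,MS17}, and for $2+2$ particles by Moser and Seiringer \cite{MS18}. We know of no earlier proof that the fourth order coefficients exist.

In this paper we prove the conjecture for equal masses, and for all masses satisfying a coercivity condition.

The method comes from the theory of the Efimov effect. Following Yafaev \cite{Ya} and Sobolev \cite{So}, Basti and Teta \cite{BT} counted the bound states of two identical fermions and a third particle as follows. They removed from a Faddeev operator everything that remains compact at zero energy, and were left with a dilation invariant exchange operator. The number of eigenvalues per unit of logarithmic scale is then an integral of its partial wave symbols. We apply this idea to the logarithm of the exchange operator instead of its counting function, and to four particles. We show that a cluster coefficient is $-1/2$ times a connected logarithmic determinant per unit of logarithmic scale. Three facts make this work.
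\begin{itemize}
\item[--] The product of two different exchange operators is of trace class on each scale.
\item[--] A single exchange operator conserves the modulus of a momentum. It therefore gives a volume term in the partition function and nothing in the derivative of the determinant.
\item[--] The exchange of two whole pairs is also of this kind, but it has a finite connected part. This is the constant $1/32$.
\end{itemize}

In section 2 we define the model and state the result. Section 3 contains the estimates on the exchange operators, and section 4 the resolvent formulas for the system and its subsystems. In section 5 we remove the volume cutoff. In section 6 we study the zero-energy operator in partial waves, and in section 7 we conclude the proof.

\section{Notation and main result}

We write $\jb x=(1+|x|^2)^{1/2}$ and denote the trace class by $\tc$. The letters $c,C$ denote positive constants.

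Consider $N$ fermions of mass one and $N'$ fermions of mass $m$, with $N+N'\le4$, and set
\[
H_0=\sum_a\frac{p_a^2}{2m_a},\qquad r^2=\sum_am_ax_a^2 .
\]
If $NN'=0$ the Hamiltonian $H_{N,N'}$ is $H_0$. Otherwise we separate the center of mass and work on $\mathcal P=\{p:\sum p_a=0\}$, with the Euclidean norm $|p|^2=H_0(p)$. We choose one particle of each species, called the pair, and call the others spectators. Let $E^\perp\subset\mathcal P$ be the three-dimensional subspace on which the spectators have zero momentum, and let $E$ be its orthogonal complement. We write $p=k+v$ with $k=k(p)\in E$ and $v\in E^\perp$. The momenta of the spectators are linear coordinates on $E$.

For four particles these momenta are $k_1,k_2$, and we set
\[
q_1=k_2,\qquad q_2=k_1,\qquad q_3=k_1+k_2 .
\]
For $i=1,2$ let $\sigma_i$ exchange the $i$-th spectator with the identical particle of the pair. It conserves $q_i$. There are two cases.
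\begin{itemize}
\item[$3+1$:] The indices $i,j$ take the values $1,2$. We denote by $P$ the exchange of $k_1$ and $k_2$, and set $\Pi=(1-P)/2$.
\item[$2+2$:] The indices take the values $1,2,3$, and $\sigma_3=\sigma_1\sigma_2$. This permutation reverses $q_3$. We set $\Pi=1$.
\end{itemize}
Terms written as $\only{\cdots}$ are present only in the first case. For three particles there is only $\sigma_1$, and for two particles there is no exchange. In these cases $\Pi=1$.

For $\mu\ge0$ we define, on functions of $k\in E$,
\begin{equation}\label{Gamma}
\begin{gathered}
D=\sqrt{|k|^2+\mu},\qquad
(O_i\xi)(k)=-\frac{\sgn\sigma_i}{2\pi^2}\int_{E^\perp}\frac{\xi\big(k(\sigma_i(k+v))\big)}{|k|^2+|v|^2+\mu}\,dv,\\
\Gamma=D+\sum_iO_i,\qquad K_i=D^{-1/2}O_iD^{-1/2},\qquad K=\sum_iK_i .
\end{gathered}
\end{equation}
The $K_i$ are bounded and self-adjoint (lemma \ref{Lb}), and $K$ commutes with $\Pi$. The space of charges is $\mathcal K=\Pi L^2(E)$. For $\mu>0$ let
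\[
(g\xi)(p)=\frac{1}{\sqrt{2\pi^2}}\,\frac{\xi(k(p))}{|p|^2+\mu},\qquad G=\sqrt{NN'}\,\mathcal A\,g ,
\]
where $\mathcal A$ is the projection on the functions antisymmetric in each species. With a dot denoting $\partial_\mu$, we have
\begin{equation}\label{dot}
g^*g=\dot D,\qquad \sgn(\sigma_i)\,g^*\sigma_ig=\dot O_i,\qquad G^*G=\dot\Gamma\ \text{ on }\mathcal K .
\end{equation}
The quadratic form of \cite{DFT,FT} at infinite scattering length is given by
\begin{equation}\label{form}
\mathcal F(\psi)+\mu\|\psi\|^2=\|(|p|^2+\mu)^{1/2}\varphi\|^2+(\xi,\Gamma\xi),\qquad\psi=\varphi+G\xi .
\end{equation}
Here $\varphi=\mathcal A\varphi$, $|p|\varphi\in L^2$ and $D^{1/2}\xi\in\mathcal K$. The form does not depend on $\mu>0$.

Let us recall the known lower bounds. Set
\[
\Lambda(m)=\frac{2(m+1)^2}{\pi}\Big(\frac1{\sqrt{m(m+2)}}-\arcsin\frac1{m+1}\Big).
\]
This function is decreasing, and it equals one at the Efimov threshold $m_*\simeq(13.607)^{-1}$. For $2+1$ particles $O_1\ge-\Lambda(m)D$, see \cite{CDFMT}. Fixing $q_i$ only shifts $\mu$, so the same bound holds for $O_1$ and $O_2$ in the four-body problem, with $1/m$ in place of $m$ for $O_2$ in the case $2+2$. We put
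\[
L=D\ \text{ in the case }3+1,\qquad L=\sqrt{|q_3|^2+\mu}\ \text{ in the case }2+2 .
\]
In the second case $D+O_3\ge cL$ for every $m$, see \cite[section 4.1]{MS18}. Our assumptions are the following.
\begin{itemize}
\item[$(A_1)$] $m>m_*$, and in the case $2+2$ also $1/m>m_*$.
\item[$(A_2)$] There is $c>0$ such that $\Gamma\ge cL$ on $\mathcal K$ for $\mu>0$.
\end{itemize}
Both hold for $m=1$. In the case $3+1$ they hold whenever $2\Lambda(m)<1$, in particular for $m\ge1/5$. In the case $2+2$, $(A_2)$ is the inequality proved in \cite[section 4.4]{MS18} for an interval of masses around $1$, which is evaluated there as $0.58\lesssim m\lesssim1.73$.

Under these assumptions $\mathcal F$ is nonnegative and closable (lemma \ref{Lres}). We denote by $H_{N,N'}$ the operator of its closure, with the free motion of the center of mass restored.

\begin{definition}
For $\eps>0$ let $Z_{N,N'}=\Tr\big(e^{-\eps r^2/2}e^{-H_{N,N'}}e^{-\eps r^2/2}\big)$, the trace being taken on antisymmetric functions. Let $Z_{0,0}=1$ and $Z_1=Z_{1,0}=Z_{0,1}=(2\eps)^{-3/2}$. The coefficients $B_{N,N'}(\eps)$ are defined by the identity of formal series
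\begin{equation}\label{defB}
\log\sum Z_{N,N'}\,z^Nz'^{N'}=Z_1\sum B_{N,N'}(\eps)\,z^Nz'^{N'} .
\end{equation}
The cluster coefficients are $B_{N,N'}=\lim_{\eps\to0}B_{N,N'}(\eps)$.
\end{definition}

We have set $\beta=1$ by scaling. The Gaussian weight confines the center of mass of a cluster to the volume $(\pi/\eps(N+mN'))^{3/2}$, so that the coefficient in \eqref{press} is $b_{N,N'}=(N+mN')^{3/2}B_{N,N'}$.

For $\mu=0$ the operators $K_i$ commute with rotations and dilations. Let $\mathsf D_l$ be the irreducible representation of $SO(3)$ on $\C^{2l+1}$. For $S\in\R$ let $\mathfrak h_l(S)$ be the space of functions $\xi:E\to\C^{2l+1}$ such that
\[
\xi(\lambda Rk)=\lambda^{-3+iS}\mathsf D_l(R)\xi(k),\qquad\lambda>0,\ R\in SO(3),
\]
with the $L^2$ norm on the unit sphere. We denote by $K_l(S)$ the operator induced by $K$ on $\Pi\mathfrak h_l(S)$. Up to the factor $D$, which does not depend on $S$, $1+K_l(S)$ is the operator of \cite{CMP,EC15,EC16} at the exponent $iS$, both parities included. For three particles it is the number $1-\sqrt{2\pi}\hat S^{(l)}(S)$ of \cite{BT}. For four particles $K_l(S)$ is not compact, and the determinant is understood through truncation.

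\begin{definition}\label{defI}
Let $\chi_\varkappa$ be the characteristic function of the cone $\{\min_i|q_i|>\varkappa\max_i|q_i|\}$. We set
\begin{equation}\label{I}
\begin{aligned}
J_l(S)&=\lim_{\varkappa\to0}\frac{d}{dS}\log\det\big(1+\chi_\varkappa K_l(S)\chi_\varkappa\big),\\
I_{N,N'}&=\sum_{l=0}^\infty(2l+1)\int_{-\infty}^{+\infty}\frac{dS}{4\pi}\,S\,J_l(S).
\end{aligned}
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $(N,N')$ be $(3,1)$ or $(2,2)$, and assume $(A_1)$, $(A_2)$. Then the following holds.
\begin{enumerate}[i)]
\item The limits $J_l(S)$ exist, the integrals in \eqref{I} converge as improper integrals, and the series converges absolutely.
\item The traces which enter $B_{N,N'}(\eps)$ are finite for $\eps\le1$, the limit $B_{N,N'}$ exists, and
\begin{equation}\label{EC}
B_{3,1}=I_{3,1},\qquad B_{2,2}=I_{2,2}+\frac1{32}.
\end{equation}
\end{enumerate}
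In particular, for equal masses $\Delta b_4=8I_{3,1}+4I_{2,2}+\frac18$.
\end{theorem}

\begin{remark}
The identities \eqref{EC} are the conjecture of \cite{EC16}. It was made for all masses without a three-body or four-body Efimov effect. The theorem applies wherever $(A_1)$ and $(A_2)$ hold, but we have verified $(A_2)$ only in the ranges given above. We do not certify the numerical values of the integrals.
\end{remark}

\begin{remark}
Endo and Castin use a harmonic trap of frequency $\Omega\to0$ as volume cutoff. The dynamical symmetry of the model \cite{WC} turns their partition function into ours, with $\eps=\cosh(\beta\Omega)-1$. We do not prove or use this identity, and we take the Gaussian cutoff as the definition of the homogeneous gas.
\end{remark}

\section{Exchange operators}

Let $\Sym^d$ be the class of smooth functions with $|\partial^\gamma a|\le C_\gamma\jb{\cdot}^{d-|\gamma|}$ for all $\gamma$. We say that symbols converge \emph{boundedly} if all derivatives converge locally uniformly and the constants $C_\gamma$ stay bounded.

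For each $i$ we use coordinates $k=(u,q_i)$, with $u=k_1$ for $i=1,3$ and $u=k_2$ for $i=2$. Let $\mathcal O_i$ be the class of operators
\[
(A\xi)(u,q)=\int_{\R^3}a(u,u',q)\,\xi(u',\pm q)\,du',\qquad a\in\Sym^{-2}(\R^9),
\]
with the minus sign for $i=3$ only. They commute with functions of $|q_i|$. The operator $O_i$ has this form, with $a$ a multiple of $(Q_i+\mu)^{-1}$, where $Q_i$ is the positive definite form $|p|^2$ in the coordinates $(u,u',q)$.

\begin{lemma}\label{Lb}
For $A\in\mathcal O_i$ and $0\le\alpha\le1$ the operator $\jb k^{-\alpha}A\jb k^{\alpha-1}$ is bounded. It converges strongly when the symbol converges boundedly. The operators $K_i$ are bounded and strongly continuous for $\mu\ge0$.
\end{lemma}

\begin{proof}
For fixed $q$ the kernel is dominated by $C|u|^{-\alpha}(u^2+u'^2)^{-1}|u'|^{\alpha-1}$. This kernel defines a bounded operator on $L^2(\R^3)$, by the Schur test with $|u|^{-3/2}$. For $\alpha=1/2$ it also dominates the kernel of $K_i$, for all $\mu\ge0$. The statements on convergence follow by dominated convergence.
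\end{proof}

The next lemma is the basic estimate of the paper.

\begin{lemma}\label{Ltc}
Let $i\ne j$, $A\in\mathcal O_j$, $A'\in\mathcal O_i$, and let
\[
B=|q_3|^{-1/2}A\,b\,A'\,|q_3|^{-1/2},
\]
where $b$ is a function of $k$.
\begin{enumerate}[i)]
\item If $b\in\Sym^{-1}$ then $B\jb{q_i}^{-1/2}\in\tc$.
\item If $b\in\Sym^{-2}$ then $B\in\tc$, and $(k\cdot\nabla_k)^nB\in\tc$ for all $n$.
\end{enumerate}
The trace norms are bounded by finitely many constants of each of the three symbols. Bounded convergence of the symbols implies convergence in $\tc$.
\end{lemma}

\begin{proof}
Write the left variable as $(u,x)$ with $x=q_j$, and the right variable as $(u',y)$ with $y=q_i$. Since $(q_j,q_i)$ are coordinates on $E$, the intermediate momentum is determined by $(x,y)$. After linear changes of variables the kernel of $AbA'$ is
\[
a(u,x,y)\,b(x,y)\,a'(u',x,y),\qquad a,a'\in\Sym^{-2}.
\]
We insert smooth dyadic partitions of unity, localizing to
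\[
\jb{(x,y)}\sim R,\qquad\jb{(u,x,y)}\sim R_1,\qquad\jb{(u',x,y)}\sim R_2,\qquad R_1,R_2\ge cR .
\]
Let $b\in\Sym^{-1}$. In the variables $(u/R_1,x/R,u'/R_2,y/R)$ each piece is supported in a fixed cube, and all its derivatives are $O(R_1^{-2}R^{-1}R_2^{-2})$. Its Fourier series writes it as a sum of products of a function of $(u,x)$ and a function of $(u',y)$, each of modulus at most one. The sum of the moduli of the coefficients is $O(R_1^{-2}R^{-1}R_2^{-2})$.

It remains to estimate the $L^2$ norms of the outer factors. On the set $|u|\le CR_1$, $|x|\le CR$ we have, for each $n\in\{1,2,3\}$,
\[
\int|q_n|^{-1}du\,dx\le CR_1^3R^2,\qquad\int|q_n|^{-2}du\,dx\le CR_1^3R .
\]
Indeed either $q_n=x$, or $q_n$ is an invertible affine function of $u$ for fixed $x$. The same bounds hold for $(u',y)$. Hence the corresponding piece of $B$ has trace norm at most
\[
C(R/R_1)^{1/2}(R/R_2)^{1/2},
\]
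and the sum over $R_1,R_2$ is bounded uniformly in $R$. By the Schwarz inequality the factor $\jb{q_i}^{-1/2}$ gains $R^{-1/2}$. If $b\in\Sym^{-2}$ we gain $R^{-1}$. In both cases the sum over $R$ converges.

The operator $k\cdot\nabla_k$ preserves the symbol classes and multiplies $|q_3|^{-1/2}$ by a constant, which completes ii). Finally, under bounded convergence each piece converges in $\tc$, with a summable majorant.
\end{proof}

Note that $D^{-1/2}$ and $L^{-1/2}$ are bounded by $C|q_3|^{-1/2}$. For three particles the variable $q$ is absent, and the same argument gives
\begin{equation}\label{three}
\jb u^{-1/2}A\jb u^{-5/2}\in\tc ,
\end{equation}
because the piece with $\jb{(u,u')}\sim R$ has trace norm $O(R^{-1})$.

\section{Resolvents of the system and of its subsystems}

For $0\le s\le1$ we set
\[
M_s=1+sK\ \text{ on }\mathcal K,\qquad M_{i,s}=1+sK_i\ \text{ on }L^2(E),\qquad\omega=L/D ,
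\]
and we extend $M_s^{-1}$ by zero on $\mathcal K^\perp$. The weight $\omega$ is bounded, and $\omega=1$ in the case $3+1$. By the bounds recalled in section 2,
\begin{equation}\label{coer}
M_s,\ M_{i,s}\ \ge\ \max(1-s,\,c\,\omega).
\end{equation}
The constant is independent of $\mu$ by scaling, and the bound extends to $\mu=0$ by lemma \ref{Lb}. Hence $\omega^{1/2}M_s^{-1}\omega^{1/2}$ is bounded uniformly in $s<1$. Since $sM_s^{-1}$ increases with $s$, it has a strong limit $\omega^{1/2}M^{-1}\omega^{1/2}$ for $s\to1$, characterized by
\begin{equation}\label{sup}
(f,M^{-1}f)=\sup_{\xi\in\mathcal K}\big[2\re(f,\xi)-(\xi,(1+K)\xi)\big],\qquad f\in\operatorname{Ran}\omega^{1/2}.
\end{equation}
The same holds for $M_{i,s}$.

We shall compare the four-body system with simpler ones. They are defined by \eqref{form}, keeping either no exchange or one exchange $\sigma_i$. In the first case $\Gamma=D$ and $G=g$. In the second case $\Gamma=D+O_i$, $G=2^{-1/2}(1+\sgn(\sigma_i)\sigma_i)g$, and only the symmetry under $\sigma_i$ is imposed.

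\begin{lemma}\label{Lres}
All these forms are nonnegative and closable. In each case the corresponding operator $H$ satisfies
\begin{equation}\label{krein}
(H+\mu)^{-1}-(H_0+\mu)^{-1}=GD^{-1/2}M^{-1}D^{-1/2}G^*,\qquad\mu>0 ,
\end{equation}
where $M=D^{-1/2}\Gamma D^{-1/2}$. The simpler systems are the following.
\begin{enumerate}[i)]
\item With no exchange: an interacting pair and two free particles. These are identical fermions if we restrict to $\Pi L^2(E)$ in the case $3+1$.
\item With $\sigma_1$ or $\sigma_2$: an interacting three-particle system and a free particle.
\item With $\sigma_3$: the operator $H_{1,1}\otimes1+1\otimes H_{1,1}$ on the functions symmetric under the exchange of the two pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
The right hand side of \eqref{form} is nonnegative for every $\mu>0$, so $\mathcal F\ge0$. By lemma \ref{Lb}, $\Gamma$ is a symmetric operator on the domain of $D$, and $\Gamma\ge c\sqrt\mu$. Thus its form is closable in $L^2(E)$.

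The map $(\varphi,\xi)\mapsto\varphi+G\xi$ is bounded and injective on $H^1\times L^2$. Indeed, in position space $(H_0+\mu)G\xi$ is a sum of densities on distinct subspaces of codimension three, and it belongs to $H^{-1}$ only if $\xi=0$. Hence $\mathcal F$ is closable. Maximizing $2\re(f,\psi)-\mathcal F(\psi)-\mu\|\psi\|^2$ separately in $\varphi$ and $\xi$, and using \eqref{sup}, we obtain \eqref{krein}. Note that $gL^{-1/2}$ is bounded.

Statements i) and ii) follow by fixing the momenta of the free particles, which only shifts $\mu$.

For iii) we fix the total momenta of the two pairs and drop the symmetry, so that each pair has its own charge. The operator $O_3$ acts only when both pairs are in the s-wave, and in the other sectors at most one interaction is present. In the remaining sector let $r_1,r_2$ be the relative distances, in the metric dual to $H_0$. Multiplication by $4\pi r_1r_2$ maps the wave function to a function $f$ on a quadrant, and the tensor sum to the Neumann Laplacian. The regular parts $\varphi$ are mapped onto $H^1_0$. The potential of the first charge is mapped to $e^{-r_1D}f_1$, where $f_1(r_2)$ is the reduced charge and $D^2=-\partial_{r_2}^2+\mu$ with the Dirichlet condition. The second charge is treated in the same way.

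These potentials solve $(-\Delta+\mu)f=0$. By Green's formula the right hand side of \eqref{form} is $\int(|\nabla f|^2+\mu|f|^2)$. The form domain contains all the smooth compactly supported functions which vanish near the corner. They are dense in $H^1$ of the quadrant, so the closure is the Neumann form.
\end{proof}

We also need complex energies. Let $\mathcal S=\{|\mu|\ge1,\ |\arg\mu|\le5\pi/6\}$. For $\mu\in\mathcal S$ we continue \eqref{Gamma} analytically, we read $g^*$ as $g(\bar\mu)^*$, and we take $\omega$ at $\mu=1$.

\begin{lemma}\label{Lc}
For $\mu\in\mathcal S$ and $s<1$ the operator $M_s$ is invertible and
\[
\|\omega^{1/2}M_s^{-1}\omega^{1/2}\|\le C|\mu|^{1/2},
\]
uniformly in $s$. The same holds for $M_{i,s}$.
\end{lemma}

\begin{proof}
Integrating \eqref{dot} we find
\[
(\xi,\Gamma(\mu)\xi)=(\xi,\Gamma(0)\xi)+\int\frac{\mu}{\lambda+\mu}\,d\varsigma(\lambda),
\]
with a positive measure $\varsigma$ on $(0,\infty)$. For $\vartheta=\arg\mu$ we have
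\[
\re\frac{e^{-i\vartheta/2}\mu}{\lambda+\mu}=\cos\frac\vartheta2\;\frac{|\mu|(\lambda+|\mu|)}{|\lambda+\mu|^2}\ge\cos\frac\vartheta2\;\frac1{\lambda+1}.
\]
Since $\Gamma(0)\ge0$, it follows that $\re\big(e^{-i\vartheta/2}\Gamma(\mu)\big)\ge c\,\Gamma(1)$. The same is true for $D$ and for $D+O_i$. We apply this to $(1-s)D+s\Gamma$ and use \eqref{coer} at $\mu=1$, together with $cD(1)\le|D(\mu)|\le|\mu|^{1/2}D(1)$.
\end{proof}

\section{Leading term for $\eps\to0$}

To work with trace class operators from the start, we introduce a second parameter. For $\nu=(\eps,\delta)\in(0,1]^2$ let
\[
w=e^{-\eps r^2/2}e^{-\delta H_0}e^{-\eps r^2/2}.
\]
This operator is a tensor product over the particles. It is also the tensor product of a center of mass part and a relative part, and we denote the latter by $w$ as well. In this section $Z_{N,N'}$ stands for $\Tr(we^{-tH_{N,N'}})$. The center of mass of any system contributes the same factor $Z_1$. For $t=1$ and $\delta\downarrow0$ these traces increase to those of section 2.

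Let $\Delta Z$ be the difference between $Z$ and its value without interaction. Expanding \eqref{defB} we get
\begin{equation}\label{urs}
\begin{aligned}
Z_1B_{3,1}&=\Delta Z_{3,1}-\Delta Z_{1,1}Z_{2,0}-\big(\Delta Z_{2,1}Z_1-\Delta Z_{1,1}Z_1^2\big),\\
Z_1B_{2,2}&=\Delta Z_{2,2}-\Delta Z_{2,1}Z_1-\Delta Z_{1,2}Z_1+\Delta Z_{1,1}Z_1^2-\tfrac12(\Delta Z_{1,1})^2 .
\end{aligned}
\end{equation}
For the system iii) of lemma \ref{Lres} we have
\begin{equation}\label{pp}
\begin{gathered}
\Delta Z=\Delta Z_{1,1}Z_1^2+\tfrac12(\Delta Z_{1,1})^2+Z_1e_\nu(t),\\
e_\nu(t)=\frac1{2Z_1}\Tr\big[(we^{-tH_{1,1}})^2-(we^{-tH_0})^2\big].
\end{gathered}
\end{equation}

\begin{lemma}\label{L32}
$e_\nu(1)\to1/32$ for $\nu\to0$.
\end{lemma}

\begin{proof}
For the center of mass, $we^{-H_0}$ has the spectrum of the semigroup of a three-dimensional oscillator, with a level spacing $\theta\to0$. The trace of its square, divided by $Z_1$, is $(\sinh(\theta/2)/\sinh\theta)^3\to1/8$.

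For the relative motion, $e^{-tH_{1,1}}-e^{-tH_0}$ is the difference of the Neumann and Dirichlet semigroups on a half-line. It has the kernel $(\pi t)^{-1/2}e^{-(r+r')^2/4t}$, so it is of trace class, with trace $1/2$ for every $t$. Since $w\to1$ strongly, the relative trace in \eqref{pp} tends to $\Tr(e^{-2H_{1,1}}-e^{-2H_0})=1/2$.
\end{proof}

Let $C_\nu(t)$ be $B_{3,1}$ in the case $3+1$ and $B_{2,2}-e_\nu(t)$ in the case $2+2$. By \eqref{urs} and \eqref{pp}, $C_\nu(t)$ is a linear combination of the relative traces $\Tr w(e^{-tH}-e^{-tH_0})$ of the systems of lemma \ref{Lres}. To compute its Laplace transform $\hat C_\nu(\mu)$ we define the trace class operators
\begin{gather*}
Y_0=D^{-1/2}g^*wgD^{-1/2},\qquad Y_i=\sgn(\sigma_i)D^{-1/2}g^*w\sigma_igD^{-1/2},\\
V_i=Y_i-K_iY_0 .
\end{gather*}
By \eqref{krein}, for the full system and $\mu>0$,
\begin{align*}
\Tr w\big[(H+\mu)^{-1}-(H_0+\mu)^{-1}\big]&=\lim_{s\to1}\Tr M_s^{-1}\Big(Y_0+s\sum_iY_i\Big)\\
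&=\Tr\Pi Y_0+\lim_{s\to1}s\sum_i\Tr M_s^{-1}V_i .
\end{align*}
For the system with the single exchange $\sigma_i$ we get $\Tr Y_0+\lim s\Tr M_{i,s}^{-1}V_i$. With no exchange we get $\Tr Y_0$, or $\Tr\Pi Y_0$ for identical spectators. In the combination $C_\nu$ all the terms with $Y_0$ alone cancel. In the case $3+1$ we also use $\frac12=\Pi+\frac12P$ and $PV_1P=V_2$. The result is $\hat C_\nu(\mu)=\lim_{s\to1}F_\nu(\mu,s)$, where
\begin{equation}\label{F1}
F_\nu(\mu,s)=s\sum_i\Tr\Pi\big(M_s^{-1}-M_{i,s}^{-1}\big)V_i-\only{s\Tr PM_{1,s}^{-1}V_1}.
\end{equation}
The resolvent identity and the cyclicity of the trace give
\begin{equation}\label{F2}
\begin{aligned}
F_\nu(\mu,s)={}&-s^2\sum_{j\ne i}\Tr M_s^{-1}\big(K_jV_i-sK_jK_iM_{i,s}^{-1}V_i\big)\\
&+\only{s^2\Tr PV_2K_1M_{1,s}^{-1}-s\Tr PV_1}.
\end{aligned}
\end{equation}
Except for the last one, each term now contains two neighbouring factors with different indices. For $w=1$, by \eqref{dot}, $V_i$ becomes
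\begin{equation}\label{V0}
V_i^0=\dot K_i+\tfrac12[d,K_i],\qquad d=\dot D/D .
\end{equation}
In the case $3+1$ we denote by $\kappa_\mu(k_1,k_1',k_2)$ the kernel of $K_1$ with respect to $dk_1'$. We fix a unit vector $e\in\R^3$ and set $\kappa_*=4\pi\kappa_0(e,e,e)$.

\begin{proposition}\label{P1}
Let $\mathcal B(s)$ be the right hand side of \eqref{F2} at $\mu=1$, with $V_i$ replaced by $V_i^0$ and $\Tr PV_1$ replaced by $-\kappa_*/2$. Then $\mathcal B$ is well defined and real analytic on $[0,1)$, and it has a limit $\mathcal B(1)$. The traces of section 2 are finite, and
\[
B_{3,1}=\mathcal B(1)\ \text{ in the case }3+1,\qquad B_{2,2}=\mathcal B(1)+\tfrac1{32}\ \text{ in the case }2+2 .
\]
\end{proposition}

\begin{proof}
The proof has four steps.

\emph{Structure of $V_i$.} Let $T_\eta$ be the translation $\psi(p)\mapsto\psi(p+\eta)$. The operator $e^{-\eps r^2/2}$ is the average of $T_\eta$ over a centered Gaussian vector $\eta\in\mathcal P$ of size $\sqrt\eps$. Hence $w$ is the average of $e^{-\delta|p+\eta'|^2}T_\eta$, where $\eta=\eta'+\eta''$ with $\eta',\eta''$ independent. For fixed $\eta',\eta''$ the function
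\[
\frac{e^{-\delta|p+\eta'|^2}}{(|p|^2+\mu)(|p+\eta|^2+\mu)}
\]
belongs to $\Sym^{-4}(\mathcal P)$. Its integral over $E^\perp$ belongs to $\Sym^{-1}(E)$. Therefore the contribution to $g^*wg$ is a symbol of order $-1$ times a translation, and the contribution to $g^*w\sigma_ig$ is $A\jb k^{-2}$ times a translation, with $A\in\mathcal O_i$. It follows that $V_i$ is the average of a sum of two operators of the form
\begin{equation}\label{struct}
D^{-1/2}A\,b\,T_\zeta,\qquad A\in\mathcal O_i,\quad b\in\Sym^{-5/2},\quad\zeta\in E,\quad|\zeta|\le C|\eta| .
\end{equation}
The constants of the symbols are polynomially bounded in $\eta',\eta''$ and $\mu\in\mathcal S$, uniformly in $\nu$. For $\nu\to0$ the symbols converge boundedly to those of $V_i^0$, and $T_\zeta\to1$ strongly.

\emph{Bounds and limits.} We have $\omega^{-1/2}|D|^{-1/2}\le C|q_3|^{-1/2}$ and $\omega^{-1/2}\le C\jb k^{1/2}$. So lemma \ref{Ltc} i) shows that $\omega^{-1/2}K_jV_i\omega^{-1/2}$ is of trace class and converges in $\tc$ for $\nu\to0$. Since $\jb{q_i}$ commutes with $K_i$, the operator $\omega^{-1/2}K_jK_iM_{i,s}^{-1}V_i\omega^{-1/2}$ equals
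\[
\big(\omega^{-1/2}K_jK_i\omega^{-1/2}\jb{q_i}^{-1/2}\big)\big(\omega^{1/2}M_{i,s}^{-1}\omega^{1/2}\big)\big(\jb{q_i}^{1/2}\omega^{-1/2}V_i\omega^{-1/2}\big).
\]
The first factor is in $\tc$ by lemma \ref{Ltc} i). The second is bounded by lemma \ref{Lc}. The third is bounded and converges strongly, by lemma \ref{Lb}. The outer weights are absorbed by $\omega^{1/2}M_s^{-1}\omega^{1/2}$.

In the term $V_2K_1$ we move $T_\zeta$ to the right. The translate of $O_1$ is in $\mathcal O_1$ and the middle symbol has order $-3$, so lemma \ref{Ltc} ii) applies.

The trace class operator $PV_1$ has a continuous kernel, and its trace is the integral over the diagonal. Let $\mathsf v(k_1,k_1',k_2)$ be the kernel of $D^{-1/2}Ab$ in \eqref{struct}. This term contributes the average of
\[
\int_{\R^3}\mathsf v(y+\zeta_2,\,y-\zeta_1,\,y)\,dy ,
\]
where the integrand is $O(\jb y^{-5})$. The commutator in \eqref{V0} vanishes on the diagonal, and $\kappa_\mu(y,y,y)$ is homogeneous of degree $-3$ in $(y,\sqrt\mu)$. Hence for $\mu=1$ the limit is
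\[
\int\dot\kappa_1(y,y,y)\,dy=-\frac12\int\operatorname{div}\big(y\,\kappa_1(y,y,y)\big)\,dy=-\frac{\kappa_*}2 .
\]

We conclude that $|F_\nu(\mu,s)|\le C|\mu|^C$ on $\mathcal S$, uniformly in $\nu$ and $s$. The function $\mathcal B$ is analytic because $M_s^{-1}$ and $M_{i,s}^{-1}$ are. Moreover, $\mathcal B(1)$ exists and $F_\nu(1,s)\to\mathcal B(1)$ as $(\nu,s)\to(0,1)$. Indeed, each trace contains a factor converging in $\tc$, while the other factors are bounded and converge strongly.

\emph{Inversion of the Laplace transform.} The function $\hat C_\nu$ is analytic outside $(-\infty,0]$. By Vitali's theorem it inherits the bound $C|\mu|^C$ on $\mathcal S$. By scaling, $\hat C_{(\eps,\delta)}(\mu)=\mu^{-1}\hat C_{(\eps/\mu,\delta\mu)}(1)$ for real $\mu\ge1$. So $\hat C_\nu(\mu)\to\mathcal B(1)/\mu$ for such $\mu$, and by Vitali's theorem also in the interior of $\mathcal S$. We integrate over the boundary of $\{|\mu|\ge2,\ |\arg\mu|\le3\pi/4\}$ and find
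\[
C_\nu(1)=\frac1{2\pi i}\int e^\mu\hat C_\nu(\mu)\,d\mu\ \longrightarrow\ \mathcal B(1)\qquad(\nu\to0).
\]
The same formula shows that $C_\nu(1)$ is bounded for $\nu\in(0,1]^2$.

\emph{The limit $\delta\to0$.} The traces $Z_{N,0}$ and $Z_{1,1}$ stay bounded for $\delta\to0$, by their explicit kernels. For three particles, the Laplace transform of $\Delta Z_{2,1}/Z_1-\Delta Z_{1,1}$ is $\Tr(1+K_1)^{-1}V_1$. By \eqref{three}, \eqref{struct} and lemma \ref{Lc} it is polynomially bounded on $\mathcal S$, uniformly in $\nu$. So $Z_{2,1}$ stays bounded, and so does $Z_{1,2}$ in the case $2+2$. By \eqref{urs} the same is true for the four-body trace. Thus the monotone limits for $\delta\to0$ are finite. We then let $\eps\to0$ and use lemma \ref{L32}.
\end{proof}

It is convenient to describe the Taylor coefficients of $\mathcal B$ in terms of words. For $n\ge2$, a \emph{connected word} of length $n$ is defined as follows.
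\begin{itemize}
\item[$2+2$:] It is a product $K_{i_1}\cdots K_{i_n}$ whose indices are not all equal. It has weight $1$.
\item[$3+1$:] It is either such a product, with weight $1/2$, or a product $PK_{i_1}\cdots K_{i_n}$ with arbitrary indices, with weight $-1/2$.
\end{itemize}
We write $\sum^*$ for the weighted sum over these words. A \emph{rotation} moves the last letter to the front, using $K_1P=PK_2$ and $K_2P=PK_1$ if $P$ is present. It permutes the connected words and preserves the weights. Every connected word can be rotated so that its first two indices differ.

We denote by $W^{(a)}$ the word $W$ with the $a$-th letter replaced by a derivative of that letter, which will be specified each time. The trace of $W$, or of $W^{(a)}$, means the trace of any of its rotated forms which is of trace class. This is unambiguous, because $\Tr AB=\Tr BA$ whenever both products are in $\tc$, by Lidskii's theorem. In particular
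\begin{equation}\label{rot}
\sum\nolimits^*\sum_{a=1}^n\Tr W^{(a)}=n\sum\nolimits^*\Tr W^{(n)} .
\end{equation}
Taking $V_i^0$ as the derivative of $K_i$, we read from \eqref{F1} and \eqref{F2} that, for small $s$,
\begin{equation}\label{TB}
\mathcal B(s)=\only{\tfrac12\kappa_*s}+\sum_{n\ge2}(-1)^{n-1}s^n\sum\nolimits^*\Tr W^{(n)} .
\end{equation}

\section{Partial wave analysis at zero energy}

In this section $\mu=0$. The Mellin transform and the decomposition in angular momenta identify $L^2(E)$ with
\[
\bigoplus_l\C^{2l+1}\otimes\int^\oplus\mathfrak h_l(S)\,dS .
\]
We use the same symbol for an invariant operator and for its fibers, and we denote the trace on $\mathfrak h_l(S)$ by $\tr$. The trace per unit of logarithmic scale is
\[
\tau(W)=\sum_l(2l+1)\int\frac{dS}{2\pi}\,\tr W .
\]

Let $\varrho=\min_i|q_i|$. We identify $\mathfrak h_l(S)$ with $\mathfrak h_l(0)$ through multiplication by $\varrho^{-iS}$. Then $P$, $\omega$ and $\chi_\varkappa$ do not depend on $S$. Since $K_i$ commutes with $|q_i|^{iS}$, we have
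\begin{equation}\label{gauge}
K_i(S)=e^{-iS\phi_i}K_i(0)e^{iS\phi_i},\qquad\phi_i=\log(\varrho/|q_i|).
\end{equation}
The fibers are strongly continuous in $S$, so \eqref{coer} holds in each of them. A prime denotes $\partial_S$.

\begin{lemma}\label{Lf}
Fix $l$.
\begin{enumerate}[i)]
\item The operators $\chi_\varkappa K_i\chi_\varkappa$ and $\omega^{-1/2}K_i'\omega^{-1/2}$ are of trace class. The latter is bounded and continuous in $\tc$ as a function of $S$.
\item $\tr K_i^{n-1}K_i'=0$ for $n\ge1$.
\item The function $J_l(S,s)=s\tr M_s^{-1}K'$ is bounded uniformly in $S$ and $s<1$. The limit $J_l(S)$ in \eqref{I} exists and equals $\lim_{s\to1}J_l(S,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to $q_i=e$ identifies $\mathfrak h_l(0)$, up to a constant factor in the norm, with a closed subspace of $L^2(\R^3_u;\C^{2l+1})$. On it $K_i(0)$ acts by a smooth scalar kernel in $u,u'$. For $i=3$ this operator is composed with the parity $k\mapsto-k$, which commutes with all the other operators involved.

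For $u$ in a bounded set, this kernel times $\omega(u')^{-1/2}$ is bounded, with all its $u$-derivatives, by $C\jb{u'}^{-2}|q_3|^{-1/2}$. This is a square integrable function of $u'$. A Fourier expansion in $u$ then shows that $fK_i(0)\omega^{-1/2}\in\tc$ for every $f\in L^2(\R^3_u)$ with compact support.

Both $\chi_\varkappa$ and $\omega^{-1/2}\phi_i$ are such functions. Indeed, $\varrho=|q_i|$ for large $u$, and the singularities of $\phi_i$ are logarithmic. Since $K_i'=-i[\phi_i,K_i]$, statement i) follows from \eqref{gauge}.

If $\phi_i$ is replaced by a bounded truncation, then $\tr K_i^{n-1}[\phi_i,K_i]=0$ by cyclicity. The truncation can be removed because $\phi_iK_i\in\tc$. This proves ii).

Let $M_\varkappa$ be the compression of $1+K$ to the range of $\Pi\chi_\varkappa$. It is strictly positive by \eqref{coer}, and the logarithmic derivative in \eqref{I} is $\tr M_\varkappa^{-1}K'$. The quadratic form of $M_\varkappa^{-1}$ is given by \eqref{sup}, with $\xi$ restricted to that range. Hence $\omega^{1/2}M_\varkappa^{-1}\omega^{1/2}$ increases to $\omega^{1/2}M^{-1}\omega^{1/2}$, and converges strongly. Together with i) and \eqref{coer}, this gives iii).
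\end{proof}

Fix a smooth function $\Theta$ of $|k|$ with compact support, equal to one near the origin. Let $\theta=-k\cdot\nabla\Theta$, so that $\int_0^\infty\theta(\lambda k)\,d\lambda/\lambda=1$. If the first two indices of a word $W$ differ, we denote by $W_f$ the word with the function $f$ inserted between the first two letters.

\begin{lemma}\label{Lav}
For $i\ne j$,
\begin{equation}\label{L1}
\sum_l(2l+1)\int(1+S^2)\,\|\omega^{-1/2}K_jK_i\omega^{-1/2}\|_{\tc(\mathfrak h_l(S))}\,dS<\infty .
\end{equation}
Moreover, for a word as above, $\tau(W)=\lim_{\mu\to0}\Tr W_\theta(\mu)$.
\end{lemma}

\begin{proof}
Let $U_\lambda$ be the unitary dilations. Let $B_0=\sum_n(g_n,\cdot)f_n$ be a trace class operator in its canonical form. The average $B=\int U_\lambda B_0U_\lambda^{-1}d\lambda/\lambda$ has the Mellin fibers $2\pi\sum_n(\hat g_n(S),\cdot)\hat f_n(S)$, where the hat denotes the unitary Mellin transform. If $B_0$ commutes with rotations, Plancherel's theorem and the Schwarz inequality give
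\[
\sum_l(2l+1)\int\frac{dS}{2\pi}\|B\|_{\tc(\mathfrak h_l(S))}\le\|B_0\|_{\tc},\qquad\tau(B)=\Tr B_0 .
\]

We apply this to $B_0=\omega^{-1/2}K_j\theta K_i\omega^{-1/2}$. When the middle variable lies in the support of $\theta$, the forms $Q_i,Q_j$ are bounded away from zero. So the kernels $(Q+\mu)^{-1}$ can be treated as symbols, uniformly in $0\le\mu\le1$, and lemma \ref{Ltc} ii) applies. It also gives $(k\cdot\nabla+3)^2B_0\in\tc$. The operator $k\cdot\nabla+3$ acts as $iS$ on the fibers, so \eqref{L1} follows.

For the same reason $K_j\theta K_i$ converges in $\tc$ for $\mu\to0$, while the other letters converge strongly. Finally, the average of $W_\theta(0)$ over the dilations is $W$.
\end{proof}

In the case $3+1$ there is a linear term, which has to be computed directly.

\begin{lemma}\label{Llin}
In the case $3+1$ there are smooth functions $\gamma_l(S)$, rapidly decreasing in $(l,S)$, such that
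\[
\tr PK_1'=\gamma_l'(S),\qquad\sum_l(2l+1)\int\frac{dS}{2\pi}\gamma_l(S)=\kappa_* .
\]
\end{lemma}

\begin{proof}
For $\xi\in\mathfrak h_l(S)$ let $\Phi(k_1)=\xi(k_1,e)$. Writing $k_1'=\lambda Re$ and using the normalized Haar measure $dR$, we have
\[
(K_1P\xi)(k_1,e)=4\pi\int_0^\infty\frac{d\lambda}\lambda\int dR\;\lambda^{iS}\kappa_0(k_1,\lambda Re,e)\,\mathsf D_l(R)\,\Phi(\lambda^{-1}R^{-1}e).
\]
The right hand side makes sense for any $\Phi\in L^2(\R^3;\C^{2l+1})$. The integration over the rotations around $e$ first projects $\Phi$ on the subspace which corresponds to $\mathfrak h_l(S)$. After truncation this is a trace class operator, with a kernel which is continuous on the truncated region. Therefore
\begin{gather*}
\tr\chi_\varkappa K_1P\chi_\varkappa=\int_\varkappa^{1/\varkappa}\frac{d\lambda}\lambda\int dR\;\lambda^{iS}\,\big(\tr\mathsf D_l(R)\big)\,\Psi(\lambda,R),\\
\Psi(\lambda,R)=4\pi\kappa_0(\lambda^{-1}R^{-1}e,\,\lambda Re,\,e).
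\end{gather*}
The function $\Psi$ is smooth, and it decays exponentially in $\log\lambda$ with all its derivatives. Let $\gamma_l(S)$ be the value of the integral for $\varkappa=0$. Differentiating in $S$ and letting $\varkappa\to0$ we get the first identity. The second one is the Fourier inversion formula on $\R_+\times SO(3)$ at the identity, where $\Psi=\kappa_*$.
\end{proof}

We now define the connected logarithmic determinant by
\begin{equation}\label{cl}
\begin{gathered}
c_l(S,s)=\int_0^s\tr\mathcal E_t\,dt-\only{s\gamma_l(S)},\\
\mathcal E_t=-t\sum_{j\ne i}M_t^{-1}K_jK_iM_{i,t}^{-1}+\only{tPK_2K_1M_{1,t}^{-1}} .
\end{gathered}
\end{equation}
In the case $2+2$, and for $s<1$, this is $\tr(\log M_s-\sum_i\log M_{i,s})$. In both cases, for small $s$,
\begin{equation}\label{Tc}
c_l(S,s)=-\only{s\gamma_l(S)}+\sum_{n\ge2}\frac{(-1)^{n-1}}ns^n\sum\nolimits^*\tr W .
\end{equation}

\begin{proposition}\label{P2}
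The function
\[
\mathcal T(s)=\sum_l(2l+1)\int\frac{dS}{2\pi}\,c_l(S,s)
\]
is real analytic on $[0,1)$ and continuous on $[0,1]$. Statement i) of theorem \ref{main} holds, and $I_{N,N'}=-\frac12\mathcal T(1)$.
\end{proposition}

\begin{proof}
Analyticity follows from \eqref{coer}, \eqref{L1} and lemma \ref{Llin}.

To reach $s=1$ we use $\int_0^1(1-t+t\lambda)^{-2}dt=1/\lambda$. By the spectral theorem and \eqref{coer},
\[
\int_0^1\|M_t^{-1}\omega^{1/2}f\|^2dt\le C\|f\|^2 ,
\]
and the same holds for $M_{i,t}$. We write $\omega^{-1/2}K_jK_i\omega^{-1/2}$ as a sum of rank one operators and apply the Schwarz inequality in $t$. This gives
\[
\int_0^1\|\mathcal E_t\|_{\tc}\,dt\le C\sum_{j\ne i}\|\omega^{-1/2}K_jK_i\omega^{-1/2}\|_{\tc}.
\]
By \eqref{L1} and dominated convergence, $c_l(S,s)$ converges for $s\to1$ to a limit $c_l(S)$, in the norm $\sum_l(2l+1)\int(1+S^2)|\cdot|\,dS$. In particular $\mathcal T$ is continuous at $s=1$.

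By \eqref{L1}, $K_jK_i$ is of trace class for almost all $S$. By lemma \ref{Lf} i) it is then of trace class, and continuously differentiable in $\tc$, for all $S$. Take $K_i'$ as the derivative of $K_i$. By lemma \ref{Lf} ii), the coefficient of $s^n$ in $J_l(S,s)$ for $n\ge2$ is
\[
(-1)^{n-1}\tr\Pi K^{n-1}K'=(-1)^{n-1}\sum\nolimits^*\tr W^{(n)} .
\]
The coefficient of $s$ is $-\only{\gamma_l'}$. Comparing with \eqref{Tc}, and using \eqref{rot}, we find
\[
c_l(S_1,s)-c_l(S_0,s)=\int_{S_0}^{S_1}J_l(S,s)\,dS
\]
for small $s$. By analyticity this holds for all $s<1$. Letting $s\to1$ and using lemma \ref{Lf} iii), we see that $c_l$ has a Lipschitz representative with derivative $J_l$.

Since $c_l$ is Lipschitz and $(1+S^2)c_l$ is integrable, for $|S|\to\infty$ we have
\[
|c_l(S)|^2\le C_l\int_{S-1}^{S+1}|c_l|=o(S^{-2}).
\]
Hence we can integrate by parts without boundary terms, and
\[
\int S\,J_l(S)\,dS=-\int c_l(S)\,dS .
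\]
Multiplying by $(2l+1)/4\pi$ and summing over $l$ concludes the proof.
\end{proof}

\section{Proof of theorem \ref{main}}

It remains to compare $\mathcal B$, which is computed at $\mu=1$, with $\mathcal T$, which is computed at $\mu=0$. The link is that a change of the energy is equivalent to a change of an ultraviolet cutoff.

\begin{proposition}\label{P3}
$\mathcal B(s)=-\frac12\mathcal T(s)$ for $0\le s\le1$.
\end{proposition}

\begin{proof}
Both functions are analytic on $[0,1)$ and continuous at $1$, so it is enough to compare their Taylor coefficients at zero. The linear terms agree by lemma \ref{Llin}. By \eqref{rot}, \eqref{TB} and \eqref{Tc}, it suffices to prove
\begin{equation}\label{anom}
\sum_{a=1}^n\Tr W^{(a)}=-\frac12\,\tau(W)
\end{equation}
for each connected word whose first two indices differ. On the left hand side $\mu=1$, and the derivative of $K_i$ is $V_i^0$.

For $\mu>0$ let $\Phi(\mu)=\Tr W_\Theta(\mu)$. By lemma \ref{Ltc} ii), $W_\Theta(\mu)$ is a differentiable function with values in $\tc$. We compute $\mu\dot\Phi(\mu)$ in two ways.

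Let $\Theta_\mu(k)=\Theta(\sqrt\mu\,k)$. A dilation shows that $\Phi(\mu)=\Tr W_{\Theta_\mu}(1)$. Since $\mu\partial_\mu\Theta_\mu(k)=-\frac12\theta(\sqrt\mu\,k)$, dilating back we get
\[
\mu\dot\Phi(\mu)=-\tfrac12\Tr W_\theta(\mu).
\]
By lemma \ref{Lav} this tends to $-\frac12\tau(W)$ for $\mu\to0$.

On the other hand, we can differentiate the letters. By \eqref{V0} we may replace $\dot K_i$ with $V_i^0$, because the commutators add up to $\frac12[d,W_\Theta]$, which has zero trace. After a dilation this gives
\[
\mu\dot\Phi(\mu)=\sum_{a=1}^n\Tr W^{(a)}_{\Theta_\mu}(1).
\]
For $\mu\to0$, $\Theta_\mu\to1$ boundedly in $\Sym^0$. We claim that each operator on the right converges in $\tc$. Recall that $V_i^0$ is a sum of terms \eqref{struct} with $\zeta=0$.
\begin{itemize}
\item[--] For $a=1$ the middle symbol has order $-3$, and lemma \ref{Ltc} ii) applies.
\item[--] For $a=2$ lemma \ref{Ltc} i) applies.
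\item[--] For $a\ge3$ the operator $K_{i_1}\Theta_\mu K_{i_2}\jb k^{-1/2}$ converges in $\tc$ by lemma \ref{Ltc} i). The remaining factors $\jb k^{1/2}K_i\jb k^{-1/2}$, $\jb k^{1/2}V_i^0$ and $K_i$ are bounded by lemma \ref{Lb}.
\end{itemize}
Hence $\mu\dot\Phi(\mu)$ tends to the left hand side of \eqref{anom}, and \eqref{anom} is proved.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Statement i) is contained in proposition \ref{P2}. By propositions \ref{P2} and \ref{P3},
\[
\mathcal B(1)=-\tfrac12\mathcal T(1)=I_{N,N'} .
\]
Statement ii) now follows from proposition \ref{P1}. For $m=1$ we have $b_{N,N'}=8B_{N,N'}$, which gives the formula for $\Delta b_4$.
\end{proof}

\begin{remark}
The proof also gives the absolutely convergent representation
\[
I_{N,N'}=-\frac1{4\pi}\sum_{l=0}^\infty(2l+1)\int_{-\infty}^{+\infty}c_l(S)\,dS ,
\]
with $c_l$ given by \eqref{cl} at $s=1$. It requires no truncation. Moreover, \eqref{pp} confirms the interpretation of $1/32$ proposed in \cite{EC16}: it is the exchange term of two bosonic pairs. The determinant does not see this term, because by \eqref{gauge} the operators $K_3(S)$ are unitarily equivalent for all $S$.
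\end{remark}

\end{document}
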